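\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{The coefficients of Floer homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homology theories in which all Hamiltonian fibrations over the two-sphere split. For a ring spectrum this happens if and only if it is complex orientable, which is a converse to the splitting theorem of Abouzaid, McLean, and Smith. We also give the exact answer in each dimension: for fibres of dimension at most $2n$, complex cobordism is replaced by Ravenel's spectrum $X(n+1)$, and new conditions appear precisely in the dimensions $2(p^k-1)$. Finally, we show that three basic properties of filtered Hamiltonian Floer homology force its coefficient ring spectrum to be complex orientable.
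\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The question of which generalized homology theories can serve as coefficients for Floer homology is as old as the subject \cite{Floer}. Cohen, Jones, and Segal \cite{CJS} observed that coherent framings of the moduli spaces give access to all of them, but such framings exist only under special hypotheses. On a general closed symplectic manifold, Abouzaid and Blumberg \cite{AB} construct a flow category whose morphisms are complex oriented derived orbifolds. The coefficients that have been used at this level of generality, such as Morava $K$-theory \cite{AB21} and the integers \cite{BX}, are all complex oriented.

These constructions show that complex orientations are useful. The purpose of this paper is to show that they are necessary, and to measure how much of a complex orientation is needed in a given dimension. A negative statement of this kind should not depend on any particular way of regularizing moduli spaces. We therefore work with two outputs of Floer theory which can be stated without mentioning them: the splitting of Hamiltonian fibrations, and the formal properties of Floer homology in an action window.

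\subsection{Hamiltonian fibrations}
\label{sec:intro-fibrations}

A loop of Hamiltonian diffeomorphisms of a closed connected symplectic manifold $M$ determines, by clutching, a \emph{Hamiltonian fibration}
\begin{equation}
M \to P \to S^2 .
\end{equation}
Counting pseudo-holomorphic sections gives the Seidel map \cite{Seidel}, and its invertibility forces the homology of $M$ to inject in that of $P$. With rational coefficients this is due to Lalonde, McDuff, and Polterovich \cite{LMP} and to McDuff \cite{McDuff}. Abouzaid, McLean, and Smith \cite{AMS} extended it to complex cobordism, and hence to every complex oriented theory.

\begin{defin}
\label{def:split}
Let $E$ be a spectrum. The fibration $P$ is \emph{$E$-split} if the map
\begin{equation}
E_*(M_+ \wedge Y) \to E_*(P_+ \wedge Y)
\end{equation}
is injective for every spectrum $Y$.
\end{defin}

By a ring spectrum we mean one which is associative and unital up to homotopy. We assume neither commutativity nor higher coherence.

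\begin{thm}
\label{thm:all}
All Hamiltonian fibrations over $S^2$ are $E$-split if and only if the unit map $E_*(Y) \to E_*(MU \wedge Y)$ is injective for every spectrum $Y$. If $E$ is a ring spectrum, this holds if and only if $E$ is complex orientable.
\end{thm}

\subsection{The dimension filtration}
\label{sec:intro-dimension}

Theorem \ref{thm:all} is the limiting case of a sharp statement in each dimension. Recall that Ravenel \cite{Ravenel} filtered complex cobordism by the Thom spectra $X(n)$ of the maps $\Omega SU(n) \to \Omega SU \simeq BU$:
\begin{equation}
\label{eq:ravenel}
\bS = X(1) \to X(2) \to X(3) \to \cdots \to MU .
\end{equation}
This is the filtration on which the proof of the nilpotence theorem is based \cite{DHS}. Recall also that a \emph{complex orientation of degree $m$} of a ring spectrum $R$ is a class in $\widetilde{R}^2(\CP^m)$ which restricts to the standard generator of $\widetilde{R}^2(\CP^1)$.

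Our main result identifies the filtration \eqref{eq:ravenel} with the filtration of symplectic manifolds by dimension.

\begin{thm}
\label{thm:main}
For a spectrum $E$ and an integer $n \geq 1$, the following are equivalent:
\begin{enumerate}
\item Every Hamiltonian fibration over $S^2$ whose fibre has dimension at most $2n$ is $E$-split.
\item For $1 \leq k \leq n$, the fibration associated to the rotation of one homogeneous coordinate of $\CP^k$ is $E$-split.
\item The unit map $E_*(Y) \to E_*(X(n+1) \wedge Y)$ is injective for every spectrum $Y$.
\end{enumerate}
If $E$ is a ring spectrum, they are also equivalent to:
\begin{enumerate}
\item[(4)] $E$ has a complex orientation of degree $n+1$.
\end{enumerate}
\end{thm}

\begin{rem}
The fibrations in Condition (2) are projective bundles over $\CP^1$. The same conditions therefore characterize the theories in which all smooth projective morphisms to $\CP^1$ of relative dimension at most $n$ split.
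\end{rem}

Write $\cE_n$ for the class of spectra satisfying these conditions, and $\cE_0$ for the class of all spectra. The classes $\cE_n$ decrease with $n$. They drop exactly when the dimension of the fibre is the degree $2(p^k-1)$ of a chromatic generator $v_k$.

\begin{cor}
\label{cor:jumps}
The inclusion $\cE_n \subset \cE_{n-1}$ is strict if and only if $n+1$ is a power of a prime.
\end{cor}

The case of stable homotopy is completely explicit.

\begin{cor}
\label{cor:sphere}
All Hamiltonian fibrations over $S^2$ with fibre of dimension at most $2n$ are $\bS[1/N]$-split if and only if every prime $p \leq n+1$ divides $N$.
\end{cor}

\subsection{Hamiltonian Floer theory}
\label{sec:intro-floer}

One might hope to define Floer homology with more general coefficients by giving up the Novikov ring and the Seidel map, and keeping only short action windows. In Definition \ref{def:floer} we isolate three properties of the classical theory in such windows: invariance under deformations which avoid the ends of the window, agreement with Morse theory for small functions, and invariance under Hamiltonian circle actions. We call a collection of groups with these properties a \emph{Floer theory}.

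\begin{thm}
\label{thm:floer}
Let $R$ be a ring spectrum. If $\CP^n$ admits a Floer theory with coefficients in $R$, then $R$ has a complex orientation of degree $n$. In particular, if every closed monotone symplectic manifold admits one, then $R$ is complex orientable.
\end{thm}

\begin{example}
A complex orientation of degree $2$ exists exactly when the Hopf map $\eta$ vanishes in $\pi_1 R$. Theorem \ref{thm:floer} thus excludes $\bS$, $KO$, and $tmf$, as well as the bordism theories $MSU$, $MSp$, $MSpin$, and $MString$. Killing $\eta$ is not enough: the proof of Corollary \ref{cor:jumps} shows that every $X(n)$ is excluded as well.
\end{example}

\subsection{How is the paper organized?}

Section \ref{sec:pure} contains the homotopy theory. Its main point is that the attaching maps of $\CP^{n+1}$ control those of $X(n+1)$, even for a spectrum $E$ with no multiplication. Section \ref{sec:splitting} realizes these attaching maps by Hamiltonian fibrations, and proves Theorems \ref{thm:all} and \ref{thm:main} and their corollaries. Section \ref{sec:floer} proves Theorem \ref{thm:floer}.

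\subsection{What is not proved here?}

We do not construct any new Floer homotopy type, and we obtain no new result about periodic orbits. Our conclusions are narrower in scope than the foundations built in \cite{AB}: they only delimit the coefficients to which such foundations can lead. The converse of Theorem \ref{thm:floer} is not addressed. Nor do we decide which individual stable maps arise from Hamiltonian loops.

\subsection{What comes from earlier work?}

The only input from pseudo-holomorphic curve theory is the splitting theorem in complex cobordism \cite{AMS}, which was reproved and extended by Abouzaid and Bai \cite{ABai}. It gives the sufficiency in Theorem \ref{thm:all}, and the sufficiency in Theorem \ref{thm:main} follows from it by a connectivity argument. That splitting can fail in a theory which is not complex oriented was known, the first Hirzebruch surface being the standard example; this is the case $k=1$ of Lemma \ref{lem:pencil}.

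The relation between $X(n)$ and orientations of degree $n$ is classical \cite{DHS}. The mechanism behind Theorem \ref{thm:floer} is already visible in the computation by Cohen, Jones, and Segal \cite{CJS} of the Floer homotopy type of $\CP^n$ in terms of stunted projective spaces. For a comparison of framed and complex oriented Floer homotopy types of Liouville manifolds, see \cite{Blakey}.

\section{Pure cell structures}
\label{sec:pure}

We identify based spaces with their suspension spectra, so all homology groups in this section and the next are reduced.

\subsection{Even cell spectra}

An \emph{even cell spectrum} is a bounded below CW spectrum $Z$ of finite type whose cells have even dimension. We write $Z^{(d)}$ for its $d$-skeleton. Its integral homology is free on the cells, so for each spectrum $G$ and each even $d$ there is an \emph{edge map}
\begin{equation}
\label{eq:edge}
G_*(Z^{(d)}) \to G_*(Z^{(d)}/Z^{(d-2)}) \cong H_d(Z) \otimes G_{*-d}.
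\end{equation}
By the long exact sequence of the pair, the edge map is surjective in all degrees if and only if $G_*(Z^{(d-2)}) \to G_*(Z^{(d)})$ is injective in all degrees.

\begin{defin}
An even cell spectrum is \emph{$G$-unobstructed} if all its edge maps are surjective. It is \emph{$E$-pure} if it is $(E \wedge Y)$-unobstructed for every spectrum $Y$.
\end{defin}

\begin{lem}
\label{lem:smash}
If $Z$ and $Z'$ are $E$-pure, then so is $Z \wedge Z'$, with the product cell structure.
\end{lem}

\begin{proof}
Set $G = E \wedge Y$. Let $e$ be an $a$-cell of $Z$, let $e'$ be a $b$-cell of $Z'$, and let $g \in G_m$. Choose a class $y \in G_{m+b}(Z'^{(b)})$ whose image under the edge map is $e' \otimes g$.

We regard $y$ as a coefficient of the spectrum $G' = E \wedge Y \wedge Z'^{(b)}$. Since $Z$ is $G'$-unobstructed, there is a class
\begin{equation}
x \in G'_{m+a+b}(Z^{(a)}) \cong G_{m+a+b}(Z^{(a)} \wedge Z'^{(b)})
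\end{equation}
whose image under the edge map of $Z$ is $e \otimes y$. The image of $x$ in the homology of $(Z \wedge Z')^{(a+b)}$ is sent by the edge map to $\pm\, e \otimes e' \otimes g$. These elements generate its target.
\end{proof}

\begin{lem}
\label{lem:onto}
Let $Z$ be an even cell spectrum. Suppose that for each $d$ there is a map $Z_d \to Z$ from an $E$-pure even cell spectrum which is surjective on $H_d$. Then $Z$ is $E$-pure.
\end{lem}

\begin{proof}
We may take the map to be cellular, so that it commutes with the edge maps. The edge map of $Z_d$ is surjective, as is $H_d(Z_d) \otimes G_* \to H_d(Z) \otimes G_*$. Hence so is the edge map of $Z$ in dimension $d$.
\end{proof}

\subsection{The Ravenel spectra}

We use the following facts from \cite{Ravenel,DHS}. The spectrum $X(n)$ is a ring spectrum, and the maps in Equation \eqref{eq:ravenel} induce the inclusions
\begin{equation}
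\label{eq:homology}
H_*(X(n)) = \bZ[b_1, \ldots, b_{n-1}] \subset \bZ[b_1, b_2, \ldots] = H_*(MU), \qquad |b_i| = 2i .
\end{equation}
In particular, $MU$ is the homotopy colimit of the $X(n)$. Each $X(n)$ has an even cell structure whose $0$-skeleton is the unit $\bS \to X(n)$. Finally, $X(n)$ has a complex orientation of degree $n$,
\begin{equation}
\label{eq:orientation}
\Sigma^{-2} \CP^n \to X(n),
\end{equation}
which takes the standard basis of homology to $1, b_1, \ldots, b_{n-1}$.

\begin{prop}
\label{prop:ravenel}
If $\CP^{n+1}$ is $E$-pure, then $E_*(Y) \to E_*(X(n+1) \wedge Y)$ is injective for every spectrum $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:smash}, the smash powers of $\Sigma^{-2}\CP^{n+1}$ are $E$-pure. Multiplying $j$ copies of the orientation gives a map
\begin{equation}
(\Sigma^{-2} \CP^{n+1})^{\wedge j} \to X(n+1)
\end{equation}
which is surjective on homology in degrees at most $2j$. By Lemma \ref{lem:onto}, the spectrum $X(n+1)$ is $E$-pure. The inclusions of its skeleta are therefore injective on $(E \wedge Y)$-homology, and so is their composite $\bS \to X(n+1)$.
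\end{proof}

\subsection{Ring spectra}

For ring spectra, purity is a familiar condition. We include the standard argument because we do not assume commutativity.

\begin{lem}
\label{lem:ring}
For a ring spectrum $R$ and $1 \leq m \leq \infty$, the following are equivalent:
\begin{enumerate}
\item $\CP^m$ is $R$-unobstructed.
\item $R$ has a complex orientation of degree $m$.
\item $\CP^m$ is $R$-pure.
\end{enumerate}
In particular, a ring spectrum with complex orientations of all finite degrees is complex orientable.
\end{lem}

\begin{proof}
Assume (1). Choose classes $\beta_j \in R_{2j}(\CP^j)$ whose images under the edge maps are the standard generators. They define a map
\begin{equation}
\bigvee_{j=1}^{m} \Sigma^{2j} R \to R \wedge \CP^m ,
\end{equation}
which is an equivalence by induction on the skeleta. Composing the unit $\CP^m \to R \wedge \CP^m$ with the inverse equivalence, and projecting to $\Sigma^2 R$, gives an orientation.

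Assume (2), and let $x$ be an orientation. Its power $x^j$ vanishes on $\CP^{j-1}$, and on $\CP^j$ it is pulled back from the standard generator on the top cell. Indeed, the $j$-fold reduced diagonal of $\CP^j$ compresses into the bottom cell of $(\CP^j)^{\wedge j}$, with degree one. For each finite $j \leq m$, the powers of $x$ thus define an equivalence
\begin{equation}
R \wedge \CP^j \to \bigvee_{i=1}^{j} \Sigma^{2i} R
\end{equation}
under which the collapse onto the top cell is the projection to the last summand. This projection has a section, and still has one after smashing with $Y$, which proves (3).

That (3) implies (1) is clear. For the last assertion, note that Condition (1) holds for $m = \infty$ as soon as it holds for all finite $m$.
\end{proof}

\section{Splitting Hamiltonian fibrations}
\label{sec:splitting}

\subsection{The sweepout}

A fibration $P \to S^2$ with fibre $M$ is trivial over the complement of a point, so $P/M \simeq \Sigma^2 M_+$. We obtain a cofibre sequence of spectra
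\begin{equation}
\label{eq:wang}
\Sigma M_+ \xrightarrow{\ \delta\ } M_+ \to P_+ \to \Sigma^2 M_+ .
\end{equation}
We call $\delta$ the \emph{sweepout}. Up to sign, it is the restriction of the clutching map $S^1_+ \wedge M_+ \to M_+$ to the stable summand $\Sigma M_+$. The fibration is $E$-split exactly when $\delta$ vanishes on $(E \wedge Y)$-homology for all $Y$.

We rely on the following result.

\begin{thm}[Abouzaid--McLean--Smith \cite{AMS}; see also \cite{ABai}]
\label{thm:AMS}
For every Hamiltonian fibration over $S^2$ with closed fibre $M$, the composite
\begin{equation}
\Sigma M_+ \xrightarrow{\ \delta\ } M_+ \to MU \wedge M_+
\end{equation}
is null-homotopic.
\end{thm}

Given a ring spectrum $A$, we say that $\delta$ is \emph{$A$-null} if its composite with the unit $M_+ \to A \wedge M_+$ is null-homotopic.

\begin{lem}
\label{lem:null}
Let $A$ be a ring spectrum.
\begin{enumerate}
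\item If $\delta$ is $A$-null, and $E_*(Y) \to E_*(A \wedge Y)$ is injective for all $Y$, then $P$ is $E$-split.
\item If $P$ is $A$-split, then $\delta$ is $A$-null.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the composite
\begin{equation}
E_*(\Sigma M_+ \wedge Y) \to E_*(M_+ \wedge Y) \to E_*(A \wedge M_+ \wedge Y)
\end{equation}
vanishes and its second map is injective. For (2), take $Y$ to be the Spanier--Whitehead dual of the finite spectrum $\Sigma M_+$. The map
\begin{equation}
[\Sigma M_+, A \wedge \Sigma M_+] \to [\Sigma M_+, A \wedge M_+]
\end{equation}
induced by $\delta$ is then zero, and we apply it to the unit.
\end{proof}

\begin{prop}
\label{prop:finite}
If the fibre of a Hamiltonian fibration over $S^2$ has dimension at most $2n$, then its sweepout is $X(n+1)$-null.
\end{prop}

\begin{proof}
Let $\overline{M}$ be the fibre of the collapse map $M_+ \to \bS$, so that $M_+ \simeq \bS \vee \overline{M}$. The collapse map extends over $P_+$, so the component of $\delta$ in $\bS$ is null. It remains to treat the component $\bar\delta \co \Sigma M_+ \to \overline{M}$.

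Let $F$ be the fibre of $X(n+1) \to MU$. By Theorem \ref{thm:AMS}, the composite
\begin{equation}
\Sigma M_+ \xrightarrow{\ \bar\delta\ } \overline{M} \to X(n+1) \wedge \overline{M}
\end{equation}
lifts to $F \wedge \overline{M}$. Equation \eqref{eq:homology} shows that $MU/X(n+1)$ has no homology below degree $2n+2$, so $F$ has no homotopy below degree $2n+1$. Since $M$ is connected, $\overline{M}$ has no homotopy below degree $1$. Hence $F \wedge \overline{M}$ has no homotopy below degree $2n+2$. The cells of $\Sigma M_+$ have dimension at most $2n+1$, so the lift is null-homotopic.
\end{proof}

\subsection{Pencils of hyperplanes}

For $k \geq 1$, consider the total space of a pencil of hyperplanes in $\CP^{k+1}$:
\begin{equation}
P_k = \big\{ ([z_0 : \cdots : z_{k+1}], [s:t]) \in \CP^{k+1} \times \CP^1 \ \big|\ s z_k + t z_{k+1} = 0 \big\}.
\end{equation}
Its projection to $\CP^1$ is the bundle of lines in $\cO^{k} \oplus \cO(-1)$. It is therefore the Hamiltonian fibration associated to the rotation of one homogeneous coordinate of $\CP^k$. The direction of rotation plays no role, since reversing it does not change the pair formed by the total space and a fibre.

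The other projection $\beta \co P_k \to \CP^{k+1}$ is birational. It identifies the fibre over $[0:1]$ with the standard hyperplane $\CP^k$.

\begin{lem}
\label{lem:pencil}
If $\CP^k$ is $E$-pure and $P_k$ is $E$-split, then $\CP^{k+1}$ is $E$-pure.
\end{lem}

\begin{proof}
Set $G = E \wedge Y$. Only the edge map of the top cell needs to be considered. Since $\beta$ has degree one, it induces a map
\begin{equation}
\label{eq:pinch}
\Sigma^2 \CP^k_+ \simeq P_k / \CP^k \to \CP^{k+1}/\CP^k = S^{2k+2}
\end{equation}
of degree $\pm 1$ on the top cell. Stable maps from a complex of dimension $2k+2$ to $S^{2k+2}$ are determined by their effect on top cohomology. So, up to sign, the map \eqref{eq:pinch} is the double suspension of the collapse of $\CP^k_+$ onto its top cell. It is surjective on $G$-homology because $\CP^k$ is $E$-pure.

Because $P_k$ is $E$-split, the sequence \eqref{eq:wang} shows that $(P_k)_+ \to P_k/\CP^k$ is also surjective on $G$-homology. The composite of these two surjections factors as
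\begin{equation}
G_*((P_k)_+) \xrightarrow{\ \beta_*\ } G_*(\CP^{k+1}) \to G_*(S^{2k+2}),
\end{equation}
so the edge map is surjective.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (2) is a special case of Condition (1). Assume (2). The spectrum $\CP^1$ has one cell, so it is $E$-pure. Applying Lemma \ref{lem:pencil} for $k = 1, \ldots, n$ shows that $\CP^{n+1}$ is $E$-pure, and Proposition \ref{prop:ravenel} gives (3). Condition (3) implies (1) by Proposition \ref{prop:finite} and Lemma \ref{lem:null}(1).

Suppose that $E$ is a ring spectrum. We have just seen that (2) implies the purity of $\CP^{n+1}$, and that this purity implies (3). By Lemma \ref{lem:ring}, it is equivalent to (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The group $E_*(MU \wedge Y)$ is the colimit of the groups $E_*(X(n) \wedge Y)$. So $E_*(Y)$ injects in the former if and only if it injects in each of the latter, and the first assertion follows from Theorem \ref{thm:main}. The second follows from the same theorem and the last sentence of Lemma \ref{lem:ring}.
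\end{proof}

\subsection{The dimensions in which new conditions appear}

\begin{proof}[Proof of Corollary \ref{cor:jumps}]
The orientation \eqref{eq:orientation} shows that $X(n)$ belongs to $\cE_{n-1}$. If it belongs to $\cE_n$, then Lemma \ref{lem:null}(2) shows that all sweepouts in dimension at most $2n$ are $X(n)$-null. Lemma \ref{lem:null}(1) then gives $\cE_{n-1} = \cE_n$. It thus suffices to prove that $X(n)$ has a complex orientation of degree $n+1$ if and only if $n+1$ is not a prime power.

Write $s_n \in H^{2n}(BU)$ for the $n$\textsuperscript{th} power sum of the Chern roots. This class is primitive, so it vanishes on decomposable homology classes, and it takes the value $\pm 1$ on $b_n$.

Suppose that $n+1$ is not a prime power. The obstruction to extending \eqref{eq:orientation} over the next cell lies in $\pi_{2n-1} X(n)$, which fits in an exact sequence
\begin{equation}
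\pi_{2n} MU \to \pi_{2n}(MU/X(n)) \to \pi_{2n-1} X(n) \to \pi_{2n-1} MU = 0 .
\end{equation}
By the Hurewicz theorem, the second group is infinite cyclic on $b_n$, and the first map is the characteristic number $\pm s_n$. By Milnor's theorem \cite{Milnor}, this number takes the value $1$ when $n+1$ is not a prime power. The obstruction group therefore vanishes.

Suppose that $n+1 = p^k$. Let $\theta$ be the element of the Milnor basis of the mod $p$ Steenrod algebra dual to $\xi_k$, or to $\xi_k^2$ if $p=2$. On the cohomology of a product of complex projective spaces, $\theta$ is the derivation which takes each generator $x$ to $x^{p^k}$. By the splitting principle, the Thom class $U \in H^0(MU;\bF_p)$ satisfies $\theta U = s_n U$. Every element of $H_{2n}(X(n))$ is decomposable by Equation \eqref{eq:homology}, so $\theta U$ restricts to zero on $X(n)$. An orientation $\Sigma^{-2}\CP^{n+1} \to X(n)$ would pull $U$ back to the generator $x$. This is impossible, because $\theta x = x^{n+1}$ is nonzero.
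\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
We must decide when $\bS[1/N]$ has a complex orientation of degree $n+1$. The obstructions lie in the groups $\pi_j \bS[1/N]$ with $1 \leq j \leq 2n-1$. The positive stable stems are finite, and the first $p$-torsion occurs in degree $2p-3$. These groups therefore vanish if all primes $p \leq n+1$ divide $N$.

Conversely, suppose that a prime $p \leq n+1$ does not divide $N$. An orientation would exhibit the generator $x \in H^2(\CP^{n+1};\bF_p)$ as the pullback of a class on a sphere. This contradicts the fact that its first reduced power $x^p$ is nonzero.
\end{proof}

\section{Floer theories with coefficients}
\label{sec:floer}

\subsection{Three properties of filtered Floer homology}

Let $(M,\omega)$ be a closed monotone symplectic manifold. We normalize the action of a capped orbit so that a constant orbit of an autonomous Hamiltonian $H$, with the constant capping, has action equal to the value of $H$. The \emph{action spectrum} is the set of actions of all capped $1$-periodic orbits. We call a triple $a < b < c$ \emph{admissible} for $H$ if it avoids the action spectrum and $c-a$ is smaller than the minimal positive area of a sphere in $M$.

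\begin{defin}
\label{def:floer}
A \emph{Floer theory on $M$ with coefficients in $R$} assigns to each autonomous Hamiltonian $H$ and each admissible triple a homomorphism of abelian groups
\begin{equation}
\label{eq:window}
\iota^{a,b,c}(H) \co HF^{(a,b)}(H) \to HF^{(a,c)}(H),
\end{equation}
subject to the following conditions:
\begin{enumerate}
\item (Continuation) If a triple is admissible for every member of a smooth path $\{H_s\}_{s \in [0,1]}$, then the maps $\iota^{a,b,c}(H_0)$ and $\iota^{a,b,c}(H_1)$ are isomorphic.
\item (Morse theory) If $a<b<c$ are regular values of a Morse function $f$, then for all sufficiently small $\epsilon > 0$ the map $\iota^{\epsilon a, \epsilon b, \epsilon c}(\epsilon f)$ is isomorphic to
\begin{equation}
R_*(\{f \leq b\}, \{f \leq a\}) \to R_*(\{f \leq c\}, \{f \leq a\}).
\end{equation}
\item (Circle actions) If $K$ generates a circle action of period $1$ which preserves $H$, and $K$ vanishes at a fixed point, then the maps $\iota^{a,b,c}(H+K)$ and $\iota^{a,b,c}(H)$ are isomorphic.
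\end{enumerate}
\end{defin}

We ask for no grading, no Novikov ring, no product, and no coherence among these isomorphisms. Ordinary Floer homology has all three properties. The third holds because the circle action identifies the action functionals of $H$ and $H+K$. After transporting the almost complex structure, it also identifies their moduli spaces of Floer trajectories \cite{Seidel}.

\subsection{Rotating projective space}

\begin{proof}[Proof of Theorem \ref{thm:floer}]
Normalize the symplectic form on $\CP^n$ so that a line has area $1$. The function $\mu_j = |z_j|^2/|z|^2$ then generates a circle action of period $1$. If no two of the numbers $\lambda_0, \ldots, \lambda_n$ differ by an integer, then the $1$-periodic orbits of $\sum \lambda_j \mu_j$ are the coordinate points, and its action spectrum is the union of the sets $\lambda_j + \bZ$.

Set $g = \sum_{j=0}^{n-1} j \mu_j$. For small $\epsilon > 0$, consider the path
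\begin{equation}
H_s = \epsilon g + s \mu_n, \qquad \epsilon n \leq s \leq 1 - \epsilon .
\end{equation}
Its action spectrum consists of the numbers $0, \epsilon, \ldots, (n-1)\epsilon$ and $s$, together with their integer translates. For $1 \leq k \leq n-1$, the triple
\begin{equation}
(a,b,c) = \big( -\tfrac{1}{2}\epsilon,\ (k - \tfrac{1}{2})\epsilon,\ (k + \tfrac{1}{2})\epsilon \big)
\end{equation}
is therefore admissible along the whole path. We compute the map \eqref{eq:window} at the two ends, using unreduced homology unless a pair is indicated.

At the initial end, $H_s = \epsilon (g + n \mu_n)$. The Morse function $g + n\mu_n$ has one critical point of index $2j$ at each level $j = 0, \ldots, n$. By the second axiom, the map is isomorphic to
\begin{equation}
\label{eq:initial}
R_*(\CP^{k-1}) \to R_*(\CP^k).
\end{equation}

At the terminal end, $H_s = \epsilon (g - \mu_n) + \mu_n$, and the third axiom allows us to discard the last summand. The last coordinate point is now the minimum, rather than the maximum. The Morse function $g - \mu_n$ has one critical point of index $2j+2$ at each level $j = -1, \ldots, n-1$. The map is thus isomorphic to
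\begin{equation}
\label{eq:terminal}
R_*(\CP^{k}, \CP^0) \to R_*(\CP^{k+1}, \CP^0).
\end{equation}

By the first axiom, the maps \eqref{eq:initial} and \eqref{eq:terminal} are isomorphic. The homology of a point splits off compatibly with the inclusions. So if $\CP^{k-1} \to \CP^k$ is injective on $R$-homology, the same is true of $\CP^k \to \CP^{k+1}$. The inclusion $\CP^0 \to \CP^1$ is split injective, and by induction all inclusions of skeleta of $\CP^n$ are injective on $R$-homology. This says that $\CP^n$ is $R$-unobstructed, and Lemma \ref{lem:ring} gives both assertions of the theorem.
\end{proof}

\begin{rem}
The windows used in this proof are arbitrarily short, so neither sphere bubbles nor orbifold points play any role. The obstruction comes from the third axiom. In the framed model of Cohen, Jones, and Segal \cite{CJS}, the Hamiltonians $H$ and $H+K$ have the same moduli spaces but different framings. Their homotopy types differ by a Thom twist, which a complex orientation removes.
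\end{rem}

\end{document}
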